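\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,natbib,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\X}{\mathsf X}
\newcommand{\Cc}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\Large Crossover Maturities without Spectral Separation\\ or Unique Dominance}

\medskip
Claude. Autonomous unpublished manuscript
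\end{center}
\bigskip

\noindent{\sc abstract}: Lu and Stachurski (2026) locate the maturity at which a rarely entered class of states takes over the price of a claim. They assume a unique dominant class and a spectral separation condition. We remove both assumptions. For every pricing generator on $n$ states, and at every maturity, the price is within a factor $\e^{4n}$ of an explicit sum of $n$ nonnegative terms. This determines the crossover maturity of any irreducible generator up to a multiple of a relaxation time. For transitions of rarity $\eps$ we then obtain the law
\[
t^c_\eps=\eps^{-\kappa}\bigl(\tau\log(1/\eps)+\beta\log\log(1/\eps)+\chi+o(1)\bigr).
\]
With a unique dominant class, $\kappa=0$ and the constants are read from a weighted graph. The slope $\tau$ can exceed the two-term value by any factor. With ties, the law holds for every analytic perturbation and every price-share level that is crossed, apart from countably many levels. An example shows that this exception is necessary.

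\smallskip
\noindent{\sc keywords}: Long-run asset pricing; Nearly reducible dynamics; Metzler matrices; Crossover maturities; Multiple time scales.

\section{Introduction}

Economies can deteriorate in stages. A severe crisis may be reachable only through a milder one, and different crises may be almost equally important for prices. Rare contractions can have large effects on asset prices \citep{barro2006}, so several rare regimes may compete to determine the price of a distant payoff. Which regimes matter at a given maturity? When does the dominant component of \citet{hansen2009} finally take over?

\citet{lu2026} answer the second question for a contest between two regimes. Their finite-state pricing generator becomes reducible as a rarity parameter $\eps$ vanishes. They show that the dominant component has a loading of order $\eps^d$, and their Theorem~7.6 places the crossover at
\begin{equation}\label{eq:LS}
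t^c_\eps\sim\frac d\Delta\log\frac1\eps .
\end{equation}
Here $\Delta$ is the excess of the dominant pricing rate over the claim's long-run rate in the reducible limit, which they call the corridor rate. The theorem requires a single dominant class. It also requires the corridor rate to be a simple eigenvalue lying strictly to the right of all other nondominant eigenvalues. The authors note that intermediate crossovers may arise when this fails. The difficulty is that spectral terms can be complex, negative, or large and mutually cancelling.

Three related literatures bear on the problem. Work on multiple time scales describes singularly perturbed semigroups and Markov chains through limiting dynamics on each scale \citep{coderch1983,betz2016,landim2016}. Such descriptions control absolute errors, whereas a crossover compares quantities that all tend to zero. A second literature estimates Perron roots and vectors of matrices with widely separated entries \citep{akian1998,unterberger2025}, which identifies the component that eventually dominates. Finally, branching populations with rare mutations have piecewise linear growth exponents on the logarithmic time scale \citep{durrett2011,brouard2023}. When no type outgrows the initial one, \citet{brouard2023} also finds first-order asymptotics, carried by the lightest walks with the most neutral steps. The same selection rule appears in our Theorem~\ref{thm:routes}.

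This paper replaces the spectral expansion by a positive one. Theorem~\ref{thm:price} bounds the price above and below by a sum of $n$ exponentials with nonnegative rational loadings. It holds for every generator and maturity, with constants depending only on the number of states. Theorem~\ref{thm:general} deduces the location of the crossover for any irreducible generator, with no small parameter. Positive expansions of a different kind are known for symmetric matrices \citep{micchelli1979}; we know of no earlier bound of this uniformity in general.

We then turn to sharp asymptotics. Theorem~\ref{thm:unique} removes spectral separation from \eqref{eq:LS}. It gives the correct slope, a second term of order $\log\log(1/\eps)$, the constant term, and the limiting price share. It also shows exactly when \eqref{eq:LS} remains true. Theorem~\ref{thm:tied} removes unique dominance for analytic families, where the crossover can move to a polynomial time scale.

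Section~\ref{sec:env} fixes notation. Section~\ref{sec:all} states the nonasymptotic results and Section~\ref{sec:rare} the asymptotic ones. Section~\ref{sec:ex} gives examples. Proofs are in the appendix.

\section{Environment and Crossover Maturity}\label{sec:env}

Let $\X$ be a set of $n\ge2$ states. A \emph{pricing generator} is a Metzler matrix $L$ on $\X$, that is, a real matrix with nonnegative off-diagonal entries. Fix an initial state $x$ and a nonzero payoff $g\ge0$. The strip price at maturity $t$ is
\[
q_t\coloneqq(\e^{tL}g)(x).
\]
We write $s(A)$ for the spectral bound of $A$ and $R(\zeta;A)=(\zeta I-A)^{-1}$ for its resolvent. The submatrix with rows $S$ and columns $S'$ is $L(S,S')$, and $L_S=L(S,S)$. Vectors, resolvents and semigroups on a subset of $\X$ are extended by zero. \emph{Classes} are the strongly connected components of the graph of positive off-diagonal entries.

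An irreducible Metzler matrix $A$ has strictly positive right and left Perron vectors $\varphi,\psi$, normalized by $\psi^\top\varphi=1$. Its \emph{Doob chain} is the Markov chain with generator $\diag(\varphi)^{-1}(A-s(A)I)\diag(\varphi)$. The stationary distribution $\pi(y)=\varphi(y)\psi(y)$ is the \emph{long-run pricing law}.

When $L$ is irreducible, set
\[
a_*\coloneqq\varphi(x)\,\psi^\top g,\qquad \rho(t)\coloneqq\frac{q_t}{a_*\e^{s(L)t}} .
\]
Thus $1/\rho(t)$ is the dominant component's share of the price, and $\rho(t)\to1$.

\begin{definition}
The \emph{crossover maturity} at level $\theta>1$ is
\[
t^c(\theta)\coloneqq\sup\{t\ge0:\rho(t)\ge\theta\},\qquad \sup\varnothing\coloneqq0 .
\]
\end{definition}

In particular, $t^c(2)$ is the last maturity at which the share is at most one half. Under the hypotheses of \citet[Theorem~7.6]{lu2026}, it equals their crossover maturity up to $o(1)$.

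\section{Prices and Crossovers for an Arbitrary Generator}\label{sec:all}

\subsection{Pivot states and price bounds}

We delete states one at a time, starting from $\X_1=\X$. Given $\X_j$, put $\mu_j\coloneqq s(L_{\X_j})$ and choose a class of $L_{\X_j}$ whose block has spectral bound $\mu_j$. Choose a state $z_j$ with mass at least $1/n$ under the long-run pricing law of that block, and set $\X_{j+1}=\X_j\setminus\{z_j\}$. We call $z_1,\dots,z_n$ the \emph{pivots}. Their rates satisfy $s(L)=\mu_1\ge\dots\ge\mu_n$.

For $\zeta>\mu_j$, and with $e_z$ the indicator of $z$, define the nonnegative vectors
\[
u_j(\zeta)\coloneqq e_{z_j}+R(\zeta;L_{\X_{j+1}})L(\X_{j+1},z_j),\qquad
v_j(\zeta)^\top\coloneqq e_{z_j}^\top+L(z_j,\X_{j+1})R(\zeta;L_{\X_{j+1}}).
\]
The second terms are absent when $j=n$. The \emph{loading} of the $j$th pivot at maturity $t>0$ is
\begin{equation}\label{eq:b}
b_j(t)\coloneqq u_j(\mu_j+n/t)(x)\;v_j(\mu_j+n/t)^\top g .
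\end{equation}
It is a nonnegative, nondecreasing, rational function of $t$.

\begin{theorem}[Prices at all maturities]\label{thm:price}
For every Metzler matrix $L$, every choice of pivots and every $t>0$,
\begin{equation}\label{eq:price}
\e^{-4n}\,\hat q_t\le q_t\le\e^{n}\,\hat q_t,\qquad\text{where}\quad
\hat q_t\coloneqq\sum_{j=1}^n b_j(t)\,\e^{\mu_jt}.
\end{equation}
For every $n$ there is an example in which $q_t/\hat q_t\to1$ as $t\downarrow0$, while $q_t/\hat q_t\le2\e^{-n/4}$ at $t=n/4$.
\end{theorem}

Whenever the price is positive, $\hat q_t$ therefore gives the yield $-t^{-1}\log q_t$ to within $4n/t$. For this formula, the order $n/t$ cannot be improved. The bound does not deteriorate when transitions become rare or eigenvalues collide. The $j$th term represents paths that visit $z_j$ and avoid all earlier pivots, so no cancellation occurs.

\subsection{Location of the crossover}

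Let $L$ be irreducible and put $\Delta_j\coloneqq\mu_1-\mu_j$. Deleting a state strictly lowers the spectral bound of an irreducible matrix, so $0<\Delta_2\le\dots\le\Delta_n$. Define
\[
\hat t\coloneqq\sup\Bigl\{t>0:\ t\le\max_{j\ge2}\frac{\log[b_j(t)/a_*]}{\Delta_j}\Bigr\}.
\]

\begin{theorem}[Crossover for any irreducible generator]\label{thm:general}
The maturity $\hat t$ is finite. There are $C,c>0$, depending only on $n$, such that
\begin{enumerate}
\item $|\rho(t)-1|\le C\e^{-c\Delta_2(t-\hat t)}$ for $t\ge\hat t+1/\Delta_2$;
\item $\rho(t)\ge c\,\e^{c\Delta_2(\hat t-t)}$ for $1/\Delta_2\le t\le\hat t$.
\end{enumerate}
Consequently, for each $\theta>1$ there is $C_{n,\theta}$, depending only on $n$ and $\theta$, with
\begin{equation}\label{eq:general}
|t^c(\theta)-\hat t\,|\le C_{n,\theta}/\Delta_2 .
\end{equation}
\end{theorem}

The relaxation time $1/\Delta_2$ is the right scale for the error. With two states, $\rho-1$ decays at a rate between $\Delta_2$ and $2\Delta_2$. Changing $\theta$ then moves a positive crossover by an amount of order $1/\Delta_2$, while $\hat t$ stays fixed.

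\section{Rare Transitions and Sharp Crossover Laws}\label{sec:rare}

Now let $L(\eps)$ be Metzler, irreducible for small $\eps>0$, and convergent to $L(0)$. We write $q_t(\eps)$, $a_*(\eps)$, $\mu_1(\eps)$, $\rho_\eps$ and $t^c_\eps$ for the associated objects, and abbreviate
\[
T\coloneqq\log(1/\eps).
\]

\subsection{Routes and the term structure}

Let $\Cc_1,\dots,\Cc_m$, $m\ge2$, be the classes of $L(0)$. Denote its diagonal blocks by $L_k$, and put $\lambda_k=s(L_k)$ and $\lambda^*=\max_k\lambda_k$. The following is Assumption~7.1 of \citet{lu2026}.

\begin{assumption}\label{ass:edge}
For some $\eta(\eps)\to0$, the diagonal blocks satisfy $L_{kk}(\eps)=L_k+O(\eta(\eps))$. Each off-diagonal block either vanishes identically or satisfies
$L_{k\ell}(\eps)=\eps^{w_{k\ell}}\bigl(K_{k\ell}+O(\eta(\eps))\bigr)$,
with $w_{k\ell}\ge0$ and $K_{k\ell}\ge0$ nonzero.
\end{assumption}

The nonvanishing blocks define a graph on the classes with edge weights $w_{k\ell}$. Its zero-weight subgraph is acyclic. A \emph{route} is a walk $\gamma=(k_0,\dots,k_p)$ in this graph with $x\in\Cc_{k_0}$ and $g_{\Cc_{k_p}}\neq0$; classes may repeat. Its \emph{weight} $W(\gamma)$ is the sum of its edge weights, and its \emph{rate} is $\lambda(\gamma)=\max_i\lambda_{k_i}$. Positions $i$ attaining this maximum are \emph{critical}, and $\nu(\gamma)$ is their number.

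Let $E_\gamma(t)$ be the convolution of the functions $t\mapsto\exp\{t\,s(L_{k_ik_i}(\eps))\}$ over the critical positions. Let $H_i$ be the Perron projection of $L_{k_i}$ at a critical position and $R(\lambda(\gamma);L_{k_i})$ elsewhere, and set
\[
c_\gamma\coloneqq e_x^\top H_0K_{k_0k_1}H_1\cdots K_{k_{p-1}k_p}H_p\,g_{\Cc_{k_p}} .
\]
Each $H_i$ is strictly positive, so $c_\gamma>0$. For zero-weight routes, these are the path coefficients that \citet{lu2026} use in the reducible case, building on \citet{rothblum1975}.

Let $\Lambda$ be the set of route rates. For $\lambda\in\Lambda$, let $d_\lambda$ be the least weight of a route of rate $\lambda$, and let $\Gamma_\lambda$ be the finite set of routes with this rate and weight. Define
\[
\nu_\lambda\coloneqq\max_{\gamma\in\Gamma_\lambda}\nu(\gamma),\qquad
c_\lambda\coloneqq\sum_{\substack{\gamma\in\Gamma_\lambda\\ \nu(\gamma)=\nu_\lambda}}\frac{c_\gamma}{(\nu_\lambda-1)!},\qquad
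Q_\lambda(t)\coloneqq\eps^{d_\lambda}\sum_{\gamma\in\Gamma_\lambda}c_\gamma E_\gamma(t),
\]
and write $d=d_{\lambda^*}$ and $c_*=c_{\lambda^*}$. The formulas simplify when
\begin{equation}\label{eq:rate}
\eta(\eps)\log(1/\eps)\to0,
\end{equation}
as is the case for any power-law error.

\begin{theorem}[Term structure]\label{thm:routes}
Under Assumption~\ref{ass:edge}, let $\eps\downarrow0$ and $t\to\infty$ jointly.
\begin{enumerate}
\item If $t=O(T)$, then $q_t(\eps)\sim\sum_{\lambda\in\Lambda}Q_\lambda(t)$. If also \eqref{eq:rate} holds, then $Q_\lambda(t)\sim c_\lambda\eps^{d_\lambda}t^{\nu_\lambda-1}\e^{\lambda t}$.
\item If exactly one class has rate $\lambda^*$, then $a_*(\eps)\sim c_*\eps^d$ and, with no restriction on the growth of $t$,
\[
\rho_\eps(t)\sim1+J_\eps(t),\qquad
J_\eps(t)\coloneqq\frac{\sum_{\lambda<\lambda^*}Q_\lambda(t)}{a_*(\eps)\,\e^{\mu_1(\eps)t}} .
\]
\end{enumerate}
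\end{theorem}

The order of $a_*(\eps)$ in (ii) is due to \citet[Theorem~7.2]{lu2026}. Part (i) shows that only class Perron rates appear on the logarithmic scale. Other eigenvalues produce no intermediate crossover there, even if they lie to the right of the corridor rate.

\subsection{Unique pricing dominance}

Suppose that $d_\lambda<d$ for some $\lambda\in\Lambda$, and define
\begin{equation}\label{eq:tau}
\tau\coloneqq\max_{\lambda\in\Lambda,\ \lambda<\lambda^*}\frac{d-d_\lambda}{\lambda^*-\lambda},\qquad
\beta\coloneqq\max\Bigl\{\frac{\nu_\lambda-1}{\lambda^*-\lambda}:\lambda\text{ attains }\tau\Bigr\}.
\end{equation}
Let $\Lambda^c$ be the set of rates attaining both maxima, and put
\[
\Phi(u)\coloneqq\sum_{\lambda\in\Lambda^c}\frac{c_\lambda}{c_*}\,\tau^{\nu_\lambda-1}\e^{-(\lambda^*-\lambda)u},\qquad u\in\RR .
\]

\begin{theorem}[Crossover without spectral separation]\label{thm:unique}
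Let Assumption~\ref{ass:edge} hold, let exactly one class have rate $\lambda^*$, and fix $\theta>1$. If $d_\lambda\ge d$ for all $\lambda\in\Lambda$, then $t^c_\eps(\theta)=O(1)$. Otherwise the following hold.
\begin{enumerate}
\item The crossover is within $o(1)$ of the largest root of $J_\eps(t)=\theta-1$, and $t^c_\eps(\theta)\sim\tau T$.
\item Under \eqref{eq:rate}, $\rho_\eps(\tau T+\beta\log T+u)\to1+\Phi(u)$ locally uniformly in $u$, and
\begin{equation}\label{eq:three}
t^c_\eps(\theta)=\tau\log\frac1\eps+\beta\log\log\frac1\eps+\Phi^{-1}(\theta-1)+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

In the setting of \eqref{eq:LS}, zero-weight routes exist and $d>0$. The corridor rate $\lambda_\circ$ is the highest rate of a zero-weight route, and $\Delta=\lambda^*-\lambda_\circ$. Hence $\tau\ge d/\Delta$, and \eqref{eq:LS} holds \emph{if and only if}
\begin{equation}\label{eq:iff}
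d_\lambda\ge\frac{\lambda-\lambda_\circ}{\lambda^*-\lambda_\circ}\,d\qquad\text{for every }\lambda\in\Lambda .
\end{equation}
An intermediate class thus changes the slope exactly when its rarity exponent falls below the line joining the corridor to the dominant class.

Spectral separation leaves no class rate between $\lambda_\circ$ and $\lambda^*$, and it forces $\nu_{\lambda_\circ}=1$. Then $\tau=d/\Delta$, $\beta=0$, and $1/(1+\Phi)$ is the logistic share of \citet{lu2026}. The same conclusions hold in their two-class disaster model without any condition on the subdominant eigenvalues of the disaster block. So the expansion in their Corollary~7.9 holds for $t^c_\eps(2)$ without that hypothesis.

\subsection{Tied pricing dominance}

When several classes have rate $\lambda^*$, the data $(L_k,w_{k\ell},K_{k\ell})$ need not determine even the order of the crossover; see Section~\ref{sec:ex}. Theorem~\ref{thm:general} still applies. For a sharp law we assume that $L(\eps)$ is \emph{analytic}, meaning that its entries are convergent power series in $\eps^{1/N}$ for some integer $N\geq1$. We impose nothing on the classes or spectrum of $L(0)$, and we do not use Assumption~\ref{ass:edge}.

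\begin{theorem}[General crossover law]\label{thm:tied}
Let $L(\eps)$ be analytic. There is a countable set $\Theta$ such that, for every $\theta\in(1,\infty)\setminus\Theta$, either $t^c_\eps(\theta)=0$ for all small $\eps$, or
\begin{equation}\label{eq:law}
t^c_\eps(\theta)=\eps^{-\kappa}\Bigl(\tau\log\frac1\eps+\beta\log\log\frac1\eps+\chi+o(1)\Bigr)
\end{equation}
for constants $\kappa,\tau,\beta\ge0$ and $\chi\in\RR$. Moreover, either $\tau>0$, or $\tau=\beta=0<\chi$.
\end{theorem}

When $\tau>0$, the share passes through the level $1/\theta$ in a window of width $\eps^{-\kappa}$, which is short relative to the maturity. When $\tau=0$, the window is comparable to the maturity. The theorem does not extend to all levels.

\begin{proposition}\label{prop:exception}
There are a six-state family $L(\eps)$, affine in $\eps$, and a claim $(x,g)$ for which $t^c_\eps(2)\sim\frac23\log(1/\eps)$, but $t^c_\eps(2)$ has no expansion of the form \eqref{eq:law}.
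\end{proposition}

\section{Staged Disasters and Tied Regimes}\label{sec:ex}

In each example $g=\mathbf 1$ and the economy starts in the first state. Consider
\[
L^{(1)}=\begin{pmatrix}\lambda_N&\eps&0\\1&\lambda_R&\eps\\1&0&\lambda_D\end{pmatrix},\qquad
L^{(2)}=\begin{pmatrix}\lambda&1&0\\0&\lambda&\eps\\1&0&\lambda+\Delta\end{pmatrix},\qquad
L^{(3)}=\begin{pmatrix}-\eps^a&\eps^b\\ \eps^b&0\end{pmatrix}.
\]

In $L^{(1)}$, with $\lambda_N<\lambda_R<\lambda_D$, disaster is reached through recession. The three rates have least weights $0$, $1$ and $2$, so
\[
\tau=\max\Bigl\{\frac2{\lambda_D-\lambda_N},\ \frac1{\lambda_D-\lambda_R}\Bigr\}.
\]
For rates $(-0.10,-0.03,-0.02)$, the two-term slope $d/\Delta$ is $25$ and the true slope is $100$. Their ratio is unbounded as $\lambda_R\uparrow\lambda_D$.

In $L^{(2)}$, with $\Delta>0$, two normal regimes share a rate. Here $d_\lambda=0$, $\nu_\lambda=2$, $c_\lambda=1$, $d=1$ and $c_*=\Delta^{-2}+\Delta^{-3}+\Delta^{-4}$. The tie delays the crossover by an unbounded amount:
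\[
t^c_\eps(2)=\Delta^{-1}\bigl[T+\log T-\log(\Delta c_*)\bigr]+o(1).
\]
Multiplying this generator by $\eps^\kappa$, with $\kappa>0$ rational, multiplies the crossover by $\eps^{-\kappa}$. So all terms of \eqref{eq:law} can occur together.

In $L^{(3)}$, with integers $0<a<b$, both limiting classes are dominant. We have $a_*\sim\eps^{b-a}$, and the eigenvalue gap is $\eps^a(1+4\eps^{2(b-a)})^{1/2}$. Hence $t^c_\eps(2)=\eps^{-a}((b-a)T+o(1))$. The exponent $a$ enters Assumption~\ref{ass:edge} only through its error term.

\section{Conclusion}

Neither spectral separation nor unique dominance is needed to locate a crossover. At every maturity, a price is comparable to a sum of nonnegative contributions from successive pivot states. The dominant component takes over once it has passed all of them, and its last competitor need not be the regime that governs the reducible limit. A crossover computed from the corridor rate and the dominant rate alone can therefore be too early by an arbitrarily large factor.

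\appendix
\section{Proofs}

\subsection{Price bounds}

We use two classical ideas. The first is a lower bound from the theory of regenerative phenomena \citep{bloomfield1971}, for which we include a standard covering argument.

\begin{lemma}\label{lem:return}
A finite irreducible continuous-time Markov chain with stationary law $\pi$ satisfies $P_t(z,z)\ge\exp(1-1/\pi(z))$ for all $z$ and $t\ge0$.
\end{lemma}

\begin{proof}
The case of one state is trivial. Otherwise let $\varkappa$ be the exit rate from $z$ times the law of the length of an excursion from $z$. By the renewal--reward theorem, $\int l\,\varkappa(\mathrm dl)=1/\pi(z)-1$.

Take a Poisson process of points $(s,l)\in(0,\infty)^2$ with intensity $\mathrm ds\,\varkappa(\mathrm dl)$. Start at $z$. At each point whose time $s$ finds the process at $z$, launch an excursion of length $l$, and ignore all other points. This reproduces the law of the set of times spent at $z$. If no point has $s\le t<s+l$, the process is at $z$ at time $t$. That event has probability $\exp(-\int\min(l,t)\,\varkappa(\mathrm dl))\ge\exp(1-1/\pi(z))$.
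\end{proof}

Define $F_j$ by
\begin{equation}\label{eq:F}
\e^{\mu_jt}F_j(t)\coloneqq(\e^{tL_{\X_j}}g)(x)-(\e^{tL_{\X_{j+1}}}g)(x),
\qquad\text{so that}\quad q_t=\sum_{j=1}^n\e^{\mu_jt}F_j(t).
\end{equation}
A hat on $F_j$ denotes its Laplace transform. The second idea, used in the next proof, is the interpolation argument of Tur\'an's power sum method \citep{turan1984}. A related sharp growth bound for phase-type densities is due to \citet{yao2002}.

\begin{lemma}\label{lem:F}
For all $j$, $t>0$ and $y\ge1$,
\begin{enumerate}
\item $\e^{-4n}b_j(t)\le F_j(t)\le\e^nb_j(t)$;
\item $b_j(t)\le b_j(yt)\le C_ny^{2n}b_j(t)$, where $C_n$ depends only on $n$;
\item $F_j(yt)\ge\e^{1-n}F_j(t)$ and $F_j(t)\ge\e^{-4n}(n/t)\hat F_j(n/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=z_j$. Block inversion gives, for $\zeta>\mu_j$,
\begin{equation}\label{eq:schur}
R(\zeta;L_{\X_j})-R(\zeta;L_{\X_{j+1}})=R(\zeta;L_{\X_j})_{zz}\;u_j(\zeta)v_j(\zeta)^\top .
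\end{equation}
For $\xi>0$, the resolvent $R(\mu_j+\xi;L_{\X_{j+1}})$ is the Laplace transform of $\e^{-\mu_js}\e^{sL_{\X_{j+1}}}\ge0$. Hence there is a nonnegative measure on $[0,\infty)$, with distribution function $G$, such that
\[
u_j(\mu_j+\xi)(x)\;v_j(\mu_j+\xi)^\top g=\int_{[0,\infty)}\e^{-\xi s}\dd G(s).
\]
In particular $b_j(t)=\int\e^{-ns/t}\dd G(s)$. So $b_j$ is nondecreasing and $G(t)\le\e^nb_j(t)$.

Inverting \eqref{eq:schur} gives
\[
F_j(t)=\int_{[0,t]}p(t-s)\dd G(s),\qquad p(t)\coloneqq\e^{-\mu_jt}(\e^{tL_{\X_j}})_{zz}.
\]
A walk from $z$ to $z$ stays in the class of $z$, whose spectral bound is $\mu_j$. Thus $p$ is the return probability of the Doob chain of that class. The choice of $z$ and Lemma~\ref{lem:return} give $\e^{1-n}\le p\le1$, so
\begin{equation}\label{eq:FG}
\e^{1-n}G(t)\le F_j(t)\le G(t).
\end{equation}

We next bound the growth of $G$. The Laplace transform of the function $G$ is a strictly proper rational function with denominator $\xi\det((\xi+\mu_j)I-L_{\X_{j+1}})^2$. This polynomial has $N\le2n-1$ roots $\xi_1,\dots,\xi_N$, counted with multiplicity, all with nonpositive real part. Put $h=t/(2n)$ and $r_l=\e^{h\xi_l}$, so that $|r_l|\le1$. If $S$ is the shift on sequences, then $\prod_{l\le N}(S-r_l)$ annihilates $(G(ih))_{i\ge0}$. Modulo this product, Newton's interpolation formula reads
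\[
S^i\equiv\sum_{l=0}^{N-1}\omega_{il}\,(S-r_1)\cdots(S-r_l),
\]
where $\omega_{il}$ is the sum of the $\binom il$ monomials of degree $i-l$ in $r_1,\dots,r_{l+1}$. Apply both sides to the sequence and evaluate at index $0$. Since $0\le G\le G(t)$ on $[0,(N-1)h]$,
\begin{equation}\label{eq:turan}
G(ih)\le G(t)\sum_{l=0}^{2n-2}\binom il2^l,\qquad i\ge0 .
\end{equation}
Let $r=\e^{-1/2}$. Using $\sum_i\binom ilr^i=r^l/(1-r)^{l+1}$ and $2r/(1-r)<3.1$, we get
\begin{align*}
b_j(t)=\int_0^\infty\frac nt\,\e^{-ns/t}G(s)\dd s
&\le\sum_{i\ge1}(r^{i-1}-r^i)\,G(ih)\\
&\le\frac{G(t)}r\sum_{l=0}^{2n-2}\Bigl(\frac{2r}{1-r}\Bigr)^l\le10^nG(t).
\end{align*}
Thus $\e^{-n}G\le b_j\le10^nG$. Together with \eqref{eq:FG} this proves (i). Taking $i=\lceil2ny\rceil$ in \eqref{eq:turan} proves (ii). The first claim in (iii) follows from \eqref{eq:FG}. The second follows from (i), because $p\le1$ implies $(n/t)\hat F_j(n/t)\le b_j(t)$.
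\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
The bounds follow from \eqref{eq:F} and Lemma~\ref{lem:F}(i). For the example, let $L$ generate the unit-rate walk on a directed $n$-cycle, with $z_1=x$ and $g=e_x$. Then $\mu_1=0$, $b_1=1$ and $b_j=0$ for $j\ge2$, so $\hat q_t=1$. Also $q_t$ is the probability that a Poisson variable of mean $t$ is divisible by $n$. For $t\le n$, the Chernoff bound gives $q_t\le\e^{-t}+\e^{-t}(\e t/n)^n$. At $t=n/4$ this is at most $2\e^{-n/4}$.
\end{proof}

\subsection{Crossover for an arbitrary generator}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Constants in the proofs of (i) and (ii) depend only on $n$. By \eqref{eq:F}, with $\Delta_1=0$,
\begin{equation}\label{eq:rho}
\rho(t)=\sum_{j=1}^n\e^{-\Delta_jt}F_j(t)/a_* .
\end{equation}
We first show that
\begin{equation}\label{eq:F1}
|F_1(t)/a_*-1|\le C\e^{-c\Delta_2t},\qquad t\ge0 .
\end{equation}

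Let $Y$ be the Doob chain of $L$, with transition function $P_t$ and stationary law $\pi$. Let $H$ be its hitting time of $z=z_1$. The generator killed at $z$ is similar to $L_{\X_2}-\mu_1I$, so its eigenvalues have modulus at least $\Delta_2$. Its Green matrix $U$ satisfies $U(y,y')\le U(y',y')$ by the strong Markov property. Hence $\EE_yH\le\tr U\le n/\Delta_2$ for all $y$.

With $t_0=2n/\Delta_2$, it follows that $\PP_y(H>t_0)\le1/2$. Lemma~\ref{lem:return} then gives $P_{t_0}(y,z)\ge\e^{1-n}/2$. Iterating the first bound and applying Doeblin's inequality to the second,
\[
\PP_y(H>t)+|P_t(y,z)-\pi(z)|\le C\e^{-c\Delta_2t}.
\]
The time reversal $\tilde P_t$ has the same stationary law and the same killed spectrum, so it satisfies the same estimate. As $\pi(z)\ge1/n$, the ratio $P_t(z,y)/\pi(y)=\tilde P_t(y,z)/\pi(z)$ is at most $n$ and equals $1+O(\e^{-c\Delta_2t})$. Conditioning on $H$ and separating the event $H>t/2$ gives
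\[
\PP_x(H\le t,\,Y_t=y)=\pi(y)\bigl(1+O(\e^{-c\Delta_2t/2})\bigr).
\]
Multiply by $\varphi(x)g(y)/\varphi(y)\ge0$ and sum over $y$. The left side becomes $F_1(t)$ and the main term on the right becomes $a_*$. This proves \eqref{eq:F1}.

By Lemma~\ref{lem:F}(ii), each $b_j$ grows at most polynomially, so $\hat t<\infty$. Put $t_1=\hat t+1/\Delta_2$. For $j\ge2$ we have $\e^{-\Delta_jt_1}b_j(t_1)\le a_*$. For $t\ge t_1$, Lemma~\ref{lem:F} and $t/t_1\le1+\Delta_2(t-t_1)$ give
\[
\e^{-\Delta_jt}F_j(t)/a_*\le C\e^{-\Delta_2(t-t_1)}\bigl(1+\Delta_2(t-t_1)\bigr)^{2n}.
\]
With \eqref{eq:rho} and \eqref{eq:F1}, this proves (i).

Now let $1/\Delta_2\le t\le\hat t$. By continuity, $\e^{-\Delta_j\hat t}b_j(\hat t)\ge a_*$ for some $j\ge2$. Keeping only this term of \eqref{eq:rho} and using Lemma~\ref{lem:F},
\[
\rho(t)\ge c\,\e^{\Delta_2(\hat t-t)}\bigl(1+\Delta_2(\hat t-t)\bigr)^{-2n},
\]
which proves (ii).

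Finally take $M=M(n,\theta)$ large. By (i), $t^c(\theta)\le\hat t+M/\Delta_2$. If $\hat t\ge(M+1)/\Delta_2$, then (ii) gives $t^c(\theta)\ge\hat t-M/\Delta_2$. Otherwise $t^c(\theta)\ge0>\hat t-(M+1)/\Delta_2$.
\end{proof}

\subsection{Route expansion and unique dominance}

We need an elementary fact. Let $E$ be the convolution of $\e^{\alpha_1t},\dots,\e^{\alpha_\nu t}$, and let $\bar\alpha=\max_i\alpha_i$. Then $\e^{-\bar\alpha t}E(t)$ is a convolution of the constant $1$ with nonnegative functions, so it is nondecreasing. Also
\begin{equation}\label{eq:simplex}
E(t)=\frac{t^{\nu-1}}{(\nu-1)!}\;\EE\exp\Bigl(t\sum_i\alpha_iV_i\Bigr),
\end{equation}
with $V$ uniform on the unit simplex. So $t^{1-\nu}\e^{-\bar\alpha t}E(t)$ is nonincreasing. Therefore
\begin{equation}\label{eq:E}
(1-s/t)^{\nu-1}\le\e^{\bar\alpha s}\,\frac{E(t-s)}{E(t)}\le1,\qquad0\le s<t .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:routes}]
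Put $\lambda_k(\eps)=s(L_{kk}(\eps))$. The Perron root of $L_k$ is simple and strictly dominant in real part. Perturbation theory for an isolated eigenvalue \citep[Chapter~II]{kato1995} gives $\lambda_k(\eps)=\lambda_k+O(\eta(\eps))$ and, for some $\delta>0$,
\begin{equation}\label{eq:block}
\e^{sL_{kk}(\eps)}=\e^{\lambda_k(\eps)s}P_k(\eps)+O(\e^{(\lambda_k-2\delta)s}).
\end{equation}
This is uniform in $s\ge0$ and small $\eps$, and $P_k(\eps)$ tends to the Perron projection of $L_k$. Take $3\delta$ smaller than every gap between distinct class rates.

Iterating Duhamel's formula about the block diagonal of $L(\eps)$ gives $q_t(\eps)=\sum_\gamma q^\gamma_t$. The sum is over routes, and
\[
q_t^\gamma=\int_{\substack{s_0+\dots+s_p=t\\ s_i\ge0}}
e_x^\top\e^{s_0L_{k_0k_0}(\eps)}L_{k_0k_1}(\eps)\cdots L_{k_{p-1}k_p}(\eps)\,\e^{s_pL_{k_pk_p}(\eps)}g_{\Cc_{k_p}}\dd s_1\cdots\mathrm ds_p\ \ge0 .
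\]

\emph{Step 1: a fixed route.} We claim that $q_t^\gamma\sim c_\gamma\eps^{W(\gamma)}E_\gamma(t)$. Write $\lambda=\lambda(\gamma)$ and expand each critical factor by \eqref{eq:block}. Each remainder and each noncritical factor is $O(\e^{(\lambda-2\delta)s})$, so any convolution of them is $O(\e^{(\lambda-\delta)s})$.

The term containing no remainder is $\eps^{W(\gamma)}\int_{[0,t]}E_\gamma(t-s)\,m_\eps(\mathrm ds)$. If all positions are critical, $m_\eps$ is an atom at zero whose mass tends to $c_\gamma$. Otherwise $m_\eps$ has a density that is $O(\e^{(\lambda-\delta)s})$ and converges pointwise. The Laplace transform of the limit at $\lambda$ is $c_\gamma$. By \eqref{eq:E} and dominated convergence, the term is asymptotic to $c_\gamma\eps^{W(\gamma)}E_\gamma(t)$.

By \eqref{eq:E} again, every other term is $O(\eps^{W(\gamma)}\e^{(\lambda-\delta)t})$ or $O(\eps^{W(\gamma)}\tilde E(t))$, where $\tilde E$ is the convolution over a nonempty proper subset of the critical positions. The first kind is negligible by \eqref{eq:simplex}. For the second kind, restoring one critical factor multiplies $\tilde E(t)$ by at least
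\[
\int_0^t\e^{-C\eta(\eps)s}(1-s/t)^{\nu(\gamma)}\dd s\to\infty .
\]
So $\tilde E(t)=o(E_\gamma(t))$, which proves the claim.

\emph{Step 2: summation.} Let $1\le t\le MT$, and let $w>0$ be the least positive edge weight. A route with $N$ positive-weight edges has at most $m(N+1)$ positions, because the zero-weight subgraph is acyclic. Hence these routes together contribute at most
\[
(Ct)^{m(N+1)}\eps^{Nw}\e^{(\lambda^*+1)t}.
\]
The sum over $N\ge N_0$ is $O(\eps^{N_0w-C_M})$, with $C_M$ independent of $N_0$. By Step~1, any fixed route contributes at least a fixed power of $\eps$. Choosing $N_0$ large leaves finitely many routes.

For these routes, \eqref{eq:simplex} gives $E_\gamma(t)=\e^{\lambda(\gamma)t}\eps^{o(1)}$. So among routes of a given rate, only the lightest matter. Under \eqref{eq:rate}, the same formula gives $E_\gamma(t)\sim t^{\nu(\gamma)-1}\e^{\lambda(\gamma)t}/(\nu(\gamma)-1)!$. This proves (i).

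\emph{Step 3: unique dominance.} Let $k^*$ be the dominant class. Every cycle has positive weight, so each route in $\Gamma_{\lambda^*}$ visits $k^*$ once. Thus $Q_{\lambda^*}(t)=c_*\eps^d\e^{\lambda_{k^*}(\eps)t}$. The eigenvalue $\lambda^*$ of $L(0)$ is simple and strictly dominant. After reducing $\delta$, we have, uniformly in $t\ge0$,
\begin{equation}\label{eq:gap}
q_t(\eps)=a_*(\eps)\e^{\mu_1(\eps)t}+O(\e^{(\lambda^*-\delta)t}),\qquad
Q_\lambda(t)=O(\eps^{d_\lambda}\e^{(\lambda^*-\delta)t})\quad(\lambda<\lambda^*).
\end{equation}
Fix $M>2d/\delta$. Comparing \eqref{eq:gap} with (i) shows that
\begin{equation}\label{eq:match}
a_*(\eps)\e^{\mu_1(\eps)t}\sim Q_{\lambda^*}(t)
\end{equation}
at $t=MT$ and at $t=2MT$. The logarithm of the ratio of the two sides is affine in $t$, so \eqref{eq:match} holds uniformly on $[0,2MT]$. This gives $a_*(\eps)\sim c_*\eps^d$, and it gives (ii) for $t\le MT$. For $t\ge MT$, \eqref{eq:gap} yields $\rho_\eps(t)\to1$ and $J_\eps(t)\to0$.
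\end{proof}

The next computation is used twice.

\begin{lemma}\label{lem:sum}
Let $B_\eps(s)=\sum_iA_i\eps^{-p_i}s^{r_i}\e^{-\delta_is}$ be a finite sum with $A_i,\delta_i>0$, $r_i\ge0$ and $\tau\coloneqq\max_ip_i/\delta_i>0$. Let $\beta$ be the maximum of $r_i/\delta_i$ over the indices attaining $\tau$, and let $I$ be the set of indices attaining both. Then $B_\eps$ is decreasing for $s>\max_ir_i/\delta_i$, and
\[
B_\eps(\tau T+\beta\log T+u)\to\sum_{i\in I}A_i\tau^{r_i}\e^{-\delta_iu}\qquad\text{locally uniformly in }u .
\]
\end{lemma}

\begin{proof}
Monotonicity holds term by term. At the stated point, the $i$th term is asymptotic to $A_i\tau^{r_i}\e^{-\delta_iu}\,\e^{(p_i-\delta_i\tau)T}\,T^{r_i-\delta_i\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If every $d_\lambda\ge d$, then \eqref{eq:gap} and Theorem~\ref{thm:routes}(ii) give $\rho_\eps(t)\to1$ whenever $\eps\downarrow0$ and $t\to\infty$. So $t^c_\eps(\theta)$ is bounded.

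Otherwise $\tau>0$. Since $t^{1-\nu}\e^{-\bar\alpha t}E(t)$ is nonincreasing, there are $t_0,\delta>0$ with $(\log J_\eps)'(t)\le-\delta$ for $t\ge t_0$ and small $\eps$. For fixed $y>0$,
\[
T^{-1}\log J_\eps(yT)\to\max_{\lambda<\lambda^*}\{d-d_\lambda-(\lambda^*-\lambda)y\}.
\]
The limit is positive for $y<\tau$ and negative for $y>\tau$. So the largest root $\tilde t$ of $J_\eps=\theta-1$ satisfies $\tilde t\sim\tau T$. For fixed $u>0$, we have $J_\eps(\tilde t-u)\ge\e^{\delta u}(\theta-1)$, while $J_\eps\le\e^{-\delta u}(\theta-1)$ on $[\tilde t+u,\infty)$. Theorem~\ref{thm:routes}(ii) then gives $|t^c_\eps(\theta)-\tilde t|\le u$ for small $\eps$, proving (i).

Under \eqref{eq:rate}, Theorem~\ref{thm:routes}(i) and \eqref{eq:match} give, for $t\sim\tau T$,
\[
J_\eps(t)\sim\sum_{\lambda<\lambda^*}\frac{c_\lambda}{c_*}\,\eps^{d_\lambda-d}\,t^{\nu_\lambda-1}\e^{-(\lambda^*-\lambda)t}.
\]
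By Lemma~\ref{lem:sum}, $J_\eps(\tau T+\beta\log T+u)\to\Phi(u)$ locally uniformly. Since $\Phi$ decreases strictly from $\infty$ to $0$, part (ii) follows.
\end{proof}

\subsection{Analytic families}

Let $L(\eps)$ be analytic. Its graph is constant for small $\eps>0$. The Perron roots and normalized Perron vectors of its irreducible principal submatrices are convergent Puiseux series, and any two real Puiseux series are eventually ordered. We may therefore choose the pivots independently of small $\eps$. Then $a_*$, the $\mu_j$ and the coefficients of the rational functions $\hat F_j$ are Puiseux series. We discard every $j$ for which $F_j$ vanishes identically.

We use the sector theorem of \citet{dmitriev1946}; see also \citet{kellogg1978}. It states that if $A$ is Metzler of order at most $N$, with $N\ge3$, then every eigenvalue $\xi$ of $A$ satisfies $\Re\xi+|\Im\xi|\tan(\pi/N)\le s(A)$.

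\begin{lemma}\label{lem:scale}
Fix $j$ and $\kappa\in\RR$. There are $p\in\RR$, $\alpha>0$ and an entire function $f$, positive on $(0,\infty)$, such that
\[
F_j(s\eps^{-\kappa})/a_*\sim\eps^{-p}f(s)\qquad\text{uniformly for }\eps^\alpha\le s\le\eps^{-\alpha}.
\]
Moreover $f(s)\sim As^r$ as $s\to\infty$, for some $A>0$ and integer $r\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $\hat F_j$ is a strictly proper rational function. We take as its denominator the product of the characteristic polynomials of $L_{\X_j}-\mu_jI$ and $L_{\X_{j+1}}-\mu_jI$. With $\vartheta=\pi/(2n+4)$, the sector theorem places its roots in
\[
\Sigma=\{0\}\cup\{\xi:|\arg\xi|\ge\pi/2+2\vartheta\}.
\]
The transform of $s\mapsto F_j(s\eps^{-\kappa})/a_*$ is $\eps^\kappa\hat F_j(\eps^\kappa\xi)/a_*$. Factor the lowest power of $\eps$ out of its numerator and its denominator, and write it as $\eps^{-p}N_\eps(\xi)/D_\eps(\xi)$. Then $N_\eps=N_0+O(\eps^\sigma)$ and $D_\eps=D_0+O(\eps^\sigma)$ coefficientwise, for some $\sigma>0$ and nonzero polynomials $N_0,D_0$. By Hurwitz's theorem, the roots of $D_0$ also lie in $\Sigma$.

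Invert the transform along the contour formed by the two rays $\xi=1/s+y\e^{\pm\mathrm i(\pi/2+\vartheta)}$, $y\ge0$. On this contour $|\xi|$ is comparable to $1/s+y$, and $|\xi-\xi'|\ge c(|\xi|+|\xi'|)$ for every $\xi'\in\Sigma$. Let $D(\xi)=\sum_i\mathsf d_i\xi^i$ be $D_\eps$ or $D_0$. Factoring $D$ gives
\[
|D(\xi)|\ge c\sum_i|\mathsf d_i||\xi|^i\ge c'\min(1,|\xi|)^{2n}.
\]
Hence $|N_\eps/D_\eps-N_0/D_0|\le C\eps^\sigma(|\xi|+|\xi|^{-1})^M$ on the contour, for some $M$. Since $|\e^{s\xi}|=\e^{1-sy\sin\vartheta}$, integration gives, uniformly in $s>0$,
\begin{equation}\label{eq:inv}
\eps^pF_j(s\eps^{-\kappa})/a_*=f(s)+O\bigl(\eps^\sigma(s+1/s)^{M+1}\bigr).
\end{equation}
Here $f(s)$ is the sum of the residues of $\e^{s\xi}N_0(\xi)/D_0(\xi)$. Thus $f$ is entire, and it is a polynomial plus terms that decay exponentially as $s\to\infty$.

Passing to the limit in Lemma~\ref{lem:F}(iii) gives, for $s'\ge s>0$,
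\[
f(s')\ge\e^{1-n}f(s),\qquad f(s)\ge\e^{-4n}\,\frac ns\,\frac{N_0(n/s)}{D_0(n/s)}\ge0 .
\]
The second inequality shows that $f\not\equiv0$. By the first and analyticity, $f$ has no positive zero and is bounded away from zero at infinity. So $f(s)\sim As^r$ at infinity, and $f(s)\ge c\min(1,s)^{r'}$ for some $r'$. The error in \eqref{eq:inv} is therefore $o(f(s))$ on the stated range if $\alpha$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tied}]
\emph{Step 1: one time scale.} Fix $\kappa\in\RR$ and apply Lemma~\ref{lem:scale} to each $j$, obtaining $p_j,f_j,A_j,r_j$. The quantity $\Delta_j\eps^{-\kappa}$ either diverges like a power of $\eps$ or equals $\delta_j+O(\eps^\sigma)$, with $\delta_j\ge0$ and $\sigma>0$. Let $\mathcal I$ be the set of indices of the second kind with $p_j\ge0$.

For small $\alpha=\alpha(\kappa)>0$, the terms of \eqref{eq:rho} outside $\mathcal I$ vanish uniformly on the window $\eps^\alpha\le s\le\eps^{-\alpha}$. On that window,
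\begin{equation}\label{eq:window}
\rho_\eps(s\eps^{-\kappa})=(1+o(1))\Bigl[f^\kappa(s)+\sum_{j\in\mathcal I,\ p_j>0}\eps^{-p_j}f_j(s)\e^{-\delta_js}\Bigr]+o(1),
\end{equation}
where $f^\kappa(s)\coloneqq\sum_{j\in\mathcal I,\ p_j=0}f_j(s)\e^{-\delta_js}$. The function $f^\kappa$ is entire and has a limit $f^\kappa(\infty)\in[0,\infty]$.

\emph{Step 2: the exceptional levels.} Countably many of the intervals $(\kappa-\alpha(\kappa),\kappa+\alpha(\kappa))$ cover $\RR$. For each center $\kappa$ in such a cover, put into $\Theta$ the numbers $f^\kappa(0)$ and $f^\kappa(\infty)$ and the critical values of $f^\kappa$ on $(0,\infty)$. Add also $\rho_0\coloneqq\lim_{\eps\downarrow0}g(x)/a_*(\eps)\in[0,\infty]$. This set is countable.

Fix $\theta>1$ outside $\Theta$, and let
\[
\kappa^*\coloneqq\limsup_{\eps\downarrow0}T^{-1}\log t^c_\eps(\theta).
\]
The quantities $b_j(1)$, $1/a_*$ and $1/\Delta_2$ are bounded by powers of $1/\eps$. By Lemma~\ref{lem:F}(ii), so is $\hat t$. Thus \eqref{eq:general} gives $\kappa^*<\infty$.

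Suppose that $\kappa^*=-\infty$. On $[0,1]$ we have $|\rho_\eps'|\le C/a_*$. So, for large $M$, $\rho_\eps(t)\to\rho_0$ uniformly for $t\le\eps^M$. As $t^c_\eps(\theta)<\eps^M$ eventually and $\rho_0\ne\theta$, we must have $\rho_0<\theta$. Hence $t^c_\eps(\theta)=0$ for small $\eps$.

\emph{Step 3: the last crossing.} Let $\kappa^*$ be finite, and choose an interval of the cover containing it, with center $\kappa$. For small $\eps$ we have $\rho_\eps<\theta$ on $[\eps^{-\kappa-\alpha},\infty)$. Evaluate \eqref{eq:window} at $s=\eps^{-\alpha}$. It follows that $\delta_j>0$ whenever $j\in\mathcal I$ and $p_j>0$, and that $f^\kappa(\infty)\le\theta$. Since $\theta\notin\Theta$, in fact $f^\kappa(\infty)<\theta$.

Suppose first that some $j\in\mathcal I$ has $p_j>0$. As $s\to\infty$ within the window,
\[
\rho_\eps(s\eps^{-\kappa})=f^\kappa(\infty)+o(1)+(1+o(1))\sum_{j\in\mathcal I,\ p_j>0}A_j\eps^{-p_j}s^{r_j}\e^{-\delta_js}.
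\]
Lemma~\ref{lem:sum} now gives \eqref{eq:law} with $\tau>0$. The constant $\chi$ is the point at which the limit in that lemma equals $\theta-f^\kappa(\infty)$. Also $\Delta_j\sim\delta_j\eps^\kappa$ is bounded, so $\kappa\ge0$.

Suppose instead that no $j\in\mathcal I$ has $p_j>0$. Then $\rho_\eps(s\eps^{-\kappa})=f^\kappa(s)+o(1)$ uniformly on the window. Along a sequence of $\eps$, the crossover lies in the window, and $\rho_\eps$ equals $\theta$ there. So $\theta$ is in the closure of $f^\kappa((0,\infty))$. Since $\theta\notin\Theta$ and $f^\kappa(\infty)<\theta$, the equation $f^\kappa=\theta$ has a largest root $\chi>0$, and $(f^\kappa)'(\chi)<0$. Therefore $\eps^\kappa t^c_\eps(\theta)\to\chi$.

It remains to check that $\kappa\geq0$ in this case. We have $\partial_tq_t\ge L(\eps)_{xx}\,q_t$, so $\rho_\eps'\ge-C\rho_\eps$. If $\kappa$ were negative, this would make $f^\kappa$ nondecreasing, contrary to $(f^\kappa)'(\chi)<0$.
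\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exception}]
Let $L(\eps)$ generate a pair of independent chains. One is the unit-rate walk on a directed three-cycle. The other switches between two states at rate $\eps$. With $g=e_x$, we have $a_*=1/6$ and
\[
\rho_\eps(t)=\bigl(1+2\e^{-3t/2}\cos(\sqrt3\,t/2)\bigr)\bigl(1+\e^{-2\eps t}\bigr).
\]
So $\rho_\eps(t)\ge2$ exactly when $2\e^{-3t/2}\cos(\sqrt3\,t/2)\ge\tanh(\eps t)$. For $t\ge1$ and small $\eps$, this forces $t\le\frac23\log(4/\eps)$. For any $0<y<2/3$ and small $\eps$, it holds at the maximum of the cosine nearest to $yT$. Hence $t^c_\eps(2)\sim\frac23T$, and $\cos(\sqrt3\,t^c_\eps(2)/2)>0$.

An expansion \eqref{eq:law} would need $\kappa=0$ and $\tau=2/3$. The function $\frac23T+\beta\log T+\chi$ is continuous in $\eps$ and unbounded. Along some sequence $\eps\downarrow0$, it is therefore an odd multiple of $2\pi/\sqrt3$. Along that sequence $\cos(\sqrt3\,t^c_\eps(2)/2)\to-1$, a contradiction.
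\end{proof}

\end{document}
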